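\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\proofname}{\upshape\underline{Proof}}

\begin{document}
\begin{center}
{\Large\bf Hughes' theorem extends to symmetric designs, and a
$(121,16,2)$ biplane has at most $32$ automorphisms.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\sc Abstract.}
{\small
Let $g$ be an involution of a symmetric $(v,k,\lambda)$ design with
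$k-\lambda\equiv 2 \pmod 4$. We prove that the fixed points and fixed blocks
of $g$ define a self-dual binary code. For $\lambda=1$ this is Hughes' theorem
that a projective plane of order $n\equiv 2\pmod 4$, $n>2$, has no involution.
For a biplane with parameters $(121,16,2)$, the smallest ones for which
existence is undecided, it lets us determine the fixed structure of every
involution. We deduce that the automorphism group of such a biplane is
solvable and that its order divides $10$, $15$, $18$, $21$, $24$ or $32$.
The order was previously known to divide $40320$.
}

\section{Introduction.}

Let $\cD$ be a symmetric $(v,k,\lambda)$ design. So $\cD$ has $v$ points and
$v$ blocks, every block has $k$ points, and any two points lie on exactly
$\lambda$ blocks. The number $n:=k-\lambda$ is the order of $\cD$.
The designs with $\lambda=1$ are the projective planes, and those with
$\lambda=2$ are called biplanes.
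Hughes \cite{Hughes2} proved in 1957 that a projective plane of order
$n\equiv 2\pmod 4$, $n>2$, has no automorphism of order 2.
Theorem \ref{main} below extends this to all $\lambda$: if $n\equiv 2\pmod 4$,
then the fixed structure of an involution defines a self-dual binary code.
It is classical that the whole design defines such a code
(see \cite[Chapter 2]{Lander}). The statement for the fixed structure appears
to be new. Ranks of fixed submatrices modulo a prime also occur in Ishida's
work \cite{Ishida} on the Moore graph of degree 57.

Only finitely many biplanes are known, all with $k\leq 13$.
The first parameters for which existence is open are $(121,16,2)$, of order 14.
Building on Aschbacher \cite{Aschbacher}, Alavi, Daneshkhah and Praeger
\cite{ADP} showed that an involution of such a biplane fixes 9 or 13 points
and that $|\Aut(\cD)|$ divides $2^7\cdot 3^2\cdot 5\cdot 7\cdot 11\cdot 13$.
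Crnkovi\'c, Dumi\v{c}i\'c Danilovi\'c and Rukavina \cite{CDR} removed the
primes 11 and 13, which leaves the divisors of $40320$.
We show that there is only one possible fixed structure for an involution,
that the Sylow 2-subgroups of $\Aut(\cD)$ are cyclic or dihedral, and that
$\Aut(\cD)$ is solvable of order at most 32 (Theorem \ref{summary}).
We do not decide whether the biplane exists or whether the remaining small
groups can act on it.
A computer is involved only in the results quoted from \cite{CDR}.

\section{Orbits and fixed points.}

Let $\cP$ and $\cB$ be the sets of points and blocks of $\cD$. We write
$x\cdot y$ for the standard inner product and $\one$ for the all-ones vector.
The incidence map
$$A:\Q^{\cP}\to\Q^{\cB},\qquad (Ax)_B:=\sum_{p\in B}x_p$$
commutes with all automorphisms and satisfies $A\one=k\one$, $A^T\one=k\one$ and
\begin{equation}\label{gram}
A^TAx=nx+\lambda(x\cdot\one)\one,\qquad AA^Tz=nz+\lambda(z\cdot\one)\one .
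\end{equation}
In particular $A$ is invertible. So an automorphism fixes as many points as
blocks, and a group of automorphisms has as many orbits on points as on blocks.
Taking determinants shows that $v$ is odd if $n$ is not a square.
Interchanging points and blocks gives a design with the same parameters,
so every statement below has a dual. A flag is an incident pair of a point
and a block.

The next two lemmas are special cases of standard facts on orbit
decompositions (see \cite{Hughes1} and \cite[Chapter 3]{Lander}).

\begin{lemma}\label{count}
Let $H$ be a group of automorphisms of a $(121,16,2)$ biplane.
Let $B$ be a block whose $H$-orbit has length $b$, and let $B'$ be a block
outside this orbit. Then, summing over the $H$-orbits $O$ on points,
$$b\sum_O\frac{|B\cap O|^2}{|O|}=14+2b,\qquad
\sum_O\frac{|B\cap O|\,|B'\cap O|}{|O|}=2 .$$
\end{lemma}

\begin{proof}
Average $|B\cap hB|$ and $|B\cap hB'|$ over $h\in H$.
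\end{proof}

\begin{lemma}\label{forms}
Let $H$ be a $2$-group of automorphisms of a $(121,16,2)$ biplane, with orbit
lengths $a_1,\ldots,a_r$ on points and $b_1,\ldots,b_r$ on blocks.
Then $r\equiv 1\pmod 4$ and $\prod_i a_ib_i$ is a square.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ be the spaces of $H$-invariant vectors orthogonal to $\one$
in $\Q^{\cP}$ and $\Q^{\cB}$. They have dimension $r-1$.
Since $\one\cdot\one=11^2$, their determinants are $\prod a_i$ and $\prod b_i$
up to squares. By \eqref{gram} the space $U'$ is isometric to $U$ with the
form multiplied by 14.

The numbers $a_i$, $b_i$ and 121 are prime to 7, so over $\Q_7$ both spaces
are spanned by unimodular lattices. Springer's theorem \cite[VI.1]{Lam} now
shows that the residue form of $U$ over $\F_7$ is hyperbolic. Hence $r-1$ is
even and $(-1)^{(r-1)/2}\prod a_i$ is a square modulo 7. As 2 is a square
modulo 7 and $-1$ is not, we get $r\equiv 1\pmod 4$.
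Comparing the determinants of $U$ and $U'$ gives the second assertion.
\end{proof}

We also use the following known results.

\begin{theorem}\label{known}
{\rm (\cite[Theorem 1, Lemmas 10, 13, 14]{ADP} and \cite{CDR})}
Let $G$ be the automorphism group of a $(121,16,2)$ biplane.
\begin{itemize}
\item[(a)] $|G|$ divides $2^7\cdot 3^2\cdot 5\cdot 7$. There is no subgroup of
order $14$ or $35$ and no element of order $10$ or $21$ in $G$.
\item[(b)] An involution fixes $9$ or $13$ points, and an element of order $3$
fixes $1$ or $7$ points.
\item[(c)] An element of order $5$ fixes exactly one point and one block, and
these form a flag. An element of order $7$ fixes exactly two points and the
two blocks through them.
\end{itemize}
\end{theorem}

In a biplane, the blocks other than a given block $B$ correspond bijectively
to the 2-subsets of $B$. So a group of odd order that fixes $B$ and exactly
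$s$ points of $B$ has $1+\binom s2$ fixed blocks. In particular, if an element
of order 3 fixes seven points, then its fixed points and blocks form the
$(7,4,2)$ biplane, which is the complement of the Fano plane.

\section{The main result.}

In this section $\cD$ is any symmetric $(v,k,\lambda)$ design of order
$n\equiv 2\pmod 4$, and $g$ is an involution in $\Aut(\cD)$.
Let $X$ be the set of fixed points of $g$ and put $f:=|X|$.
Then $f$ is odd because $v$ is odd. We identify subsets of $X$ with vectors
in $\F_2^X$ and put
$$C:=\langle\, X,\ B\cap X \mid B\in\cB,\ gB=B\,\rangle\leq\F_2^X .$$

\begin{theorem}\label{main}
The code $C$ has dimension $(f+1)/2$, and its extension by a parity check
coordinate is a self-dual code of length $f+1$.
\end{theorem}

\begin{proof}
The points outside $X$ come in pairs and $k\equiv\lambda\pmod 2$. Therefore
$|B\cap B'\cap X|\equiv\lambda\pmod 2$ for all fixed blocks $B,B'$, equal or
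not. As $f$ is odd, it follows that the extended code is self-orthogonal, so
$\dim C\leq (f+1)/2$. We show that $C^\perp$ is self-orthogonal.
This gives $f-\dim C\leq (f-1)/2$ and proves the theorem.

Let $x\in\Z^{\cP}$ be the characteristic vector of a subset of $X$ that
belongs to $C^\perp$. Then $x\cdot\one$ is even, and $Ax$ is a $g$-invariant
vector with even entries at all fixed blocks. So there is some $u\in\Z^{\cB}$
with $Ax=u+gu$. Put
$$z:=u-gu=2u-Ax .$$
Then $gz=-z$ and $z\cdot\one=0$. By \eqref{gram},
$$A^Tz=2A^Tu-nx-\lambda(x\cdot\one)\one=2w$$
for some $w\in\Z^{\cP}$ with $gw=-w$.

Let $x',u',z',w'$ be obtained in the same way from a second word of $C^\perp$,
possibly the same one. The vectors $w$ and $w'$ vanish on $X$, and every
$g$-orbit of length 2 contributes two equal terms to $w\cdot w'$.
So $w\cdot w'$ is even and
$$n\,(z\cdot z')=A^Tz\cdot A^Tz'=4\,(w\cdot w')\equiv 0\pmod 8 .$$
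Since $n\equiv 2\pmod 4$, the number $z\cdot z'$ is divisible by 4. Hence so is
$$z\cdot z'+4\,(u\cdot gu')=Ax\cdot Ax'
=n\,(x\cdot x')+\lambda(x\cdot\one)(x'\cdot\one) .$$
The last summand is a multiple of 4, so $x\cdot x'$ is even.
\end{proof}

For $\lambda=1$ we recover Hughes' theorem.

\begin{corollary}{\rm (\cite{Hughes2})}
A projective plane of order $n\equiv 2\pmod 4$ with an involution has
order $2$.
\end{corollary}

\begin{proof}
As $n$ is even and not a square, the involution is an elation by Baer's
theorem \cite[Chapter IV]{HP}. So $X$ is the axis, and $C$ is spanned by $X$
and the centre. Theorem \ref{main} gives $2=(n+2)/2$.
\end{proof}

The fixed structure of $g$ is the incidence graph of its fixed points and
fixed blocks.

\begin{corollary}\label{components}
If $\lambda$ is even, then exactly one connected component of the fixed
structure of $g$ contains an odd number of points.
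\end{corollary}

\begin{proof}
There is such a component because $f$ is odd. Assume that $Y$ and $Y'$ are the
point sets of two of them. For a fixed block $B$, the set $B\cap X$ has even
size and lies in a single component. So $Y\cup Y'$ and $X\setminus Y$ belong
to $C^\perp$. Their intersection $Y'$ has odd size, but $C^\perp$ is
self-orthogonal.
\end{proof}

A digon in a biplane consists of two points and the two blocks through them.

\begin{corollary}\label{digons}
Let $\lambda=2$ and $f=k/2+1$. Then the components of the fixed structure of
$g$ are $k/4$ digons, one isolated point and one isolated block.
\end{corollary}

\begin{proof}
Let $B$ be a fixed block with $s$ fixed points. Counting the $g$-invariant
2-subsets of $B$, as in \cite{Aschbacher}, gives
$$f=1+\binom s2+\frac{k-s}2=\frac k2+1+\frac{s(s-2)}2 .$$
So $s\in\{0,2\}$, and dually every fixed point lies on 0 or 2 fixed blocks.
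If $s=2$, then the second block through the two fixed points of $B$ is also
fixed. So every component is a digon or a single vertex. By Corollary
\ref{components} and its dual there is exactly one isolated point and exactly
one isolated block.
\end{proof}

\section{Biplanes of order 14.}

From now on $\cD$ is a $(121,16,2)$ biplane and $G:=\Aut(\cD)$.

\begin{corollary}\label{involution}
The fixed structure of every involution $g\in G$ consists of four digons,
one isolated point $p_g$ and one isolated block $B_g$.
\end{corollary}

\begin{proof}
An involution with 13 fixed points would have 67 orbits, contrary to Lemma
\ref{forms}. So $g$ fixes 9 points by Theorem \ref{known}, and Corollary
\ref{digons} applies.
\end{proof}

The centralizer of $g$ fixes $p_g$ and $B_g$ and permutes the four digons.

\begin{lemma}\label{flag}
\begin{itemize}
\item[(a)] Let $h\in G$ have order $4$. In every digon of $g:=h^2$ the element
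$h$ interchanges the two points and the two blocks. So $p_g$ and $B_g$ are the
only point and block fixed by $h$.
\item[(b)] No subgroup of order $4$ of $G$ fixes a flag.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The element $h$ cannot stabilize a $g$-orbit of length 2, since $h^2$
would then act trivially on it. Let $B$ be a block of a digon. It contains
seven such orbits, so $hB\neq B$. The 2-set $B\cap hB$ is stabilized by $h$
and therefore consists of fixed points of $g$. So $hB$ is the other block of
the same digon. The statement on points is dual.

(b) For cyclic groups this follows from (a), because $p_g\notin B_g$.
Assume that $E\cong Z_2\times Z_2$ fixes a flag $(p,B)$. An involution of $E$
fixes exactly one point of $B$ besides $p$, and this point is then fixed by
$E$. So $E$ acts semiregularly on the other 14 points of $B$, which is
impossible.
\end{proof}

We count $Z_2\times Z_2$ among the dihedral groups.

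\begin{corollary}\label{sylow}
The group $G$ has no subgroup $Z_4\times Z_2$, $Q_8$ or
$Z_2\times Z_2\times Z_2$. A Sylow $2$-subgroup of $G$ is cyclic of order at
most $16$ or dihedral of order at most $32$.
\end{corollary}

\begin{proof}
Both $Z_4\times Z_2$ and $Q_8$ contain elements $h,h'$ of order 4 with the
same square $g$ and $\langle h\rangle\neq\langle h'\rangle$. By Lemma
\ref{flag}(a) the group $\langle g,h^{-1}h'\rangle$ of order 4 fixes all flags
in the digons of $g$, contradicting Lemma \ref{flag}(b). An elementary abelian
group of order 8 would have $(121+7\cdot 9)/8=23$ orbits, contradicting Lemma
\ref{forms}.

Let $S$ be a Sylow 2-subgroup. We use the facts on 2-groups in
\cite[\S 1]{Berkovich}. If $S$ has no subgroup $Z_2\times Z_2$, then it is
cyclic or generalized quaternion. Otherwise such a subgroup is its own
centralizer in $S$, and $S$ is dihedral or semidihedral by Suzuki's lemma.
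Since $S$ contains no $Q_8$, it is cyclic or dihedral. Finally, a cyclic
2-group with involution $g$ acts semiregularly on the 16 points of $B_g$.
\end{proof}

\begin{lemma}\label{four}
Let $E=\{1,a,b,c\}\cong Z_2\times Z_2$ be a subgroup of $G$. Its sets of fixed
points and fixed blocks are $\{p_a,p_b,p_c\}$ and $\{B_a,B_b,B_c\}$.
These sets have the same size, which is $1$ or $3$.
\end{lemma}

\begin{proof}
The group $E$ fixes $p_a$, $p_b$ and $p_c$. Let $p$ be any fixed point of $E$.
Each involution of $E$ fixes 0 or 2 of the 16 blocks through $p$, and by Lemma
\ref{flag}(b) no such block is fixed by two involutions. The remaining blocks
through $p$ lie in orbits of length 4. So $p$ is the isolated point of exactly
one or of all three involutions. Hence the set of fixed points is
$\{p_a,p_b,p_c\}$ and has size $e\in\{1,3\}$.

The number of point orbits of length 2 is $3(9-e)/2$. This is even for $e=1$
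and odd for $e=3$. The same holds for blocks, so by Lemma \ref{forms} the
group $E$ fixes exactly $e$ blocks.
\end{proof}

\begin{lemma}\label{three}
If an element $\rho\in G$ of order $3$ commutes with an involution $g$, then
$\rho$ fixes seven points and stabilizes exactly one digon of $g$.
The group $G$ has no subgroup $Z_2\times Z_2\times Z_3$.
\end{lemma}

\begin{proof}
The element $\rho$ fixes $p_g$. It stabilizes one or four digons of $g$ and
fixes their points. So the first assertion follows from Theorem
\ref{known}(b). Moreover $g$ fixes exactly three of the fixed points of $\rho$.

Assume that $\rho$ centralizes $E\cong Z_2\times Z_2$. Then $E$ acts
faithfully on the $(7,4,2)$ biplane fixed by $\rho$. By Lemma \ref{four} this
biplane contains all fixed points and blocks of $E$. But a subgroup
$Z_2\times Z_2$ of $\GL_3(2)$ fixes three points and one line of the Fano
plane, or one point and three lines. This contradicts Lemma \ref{four}.
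\end{proof}

\begin{corollary}\label{solvable}
The order of a solvable subgroup $H\leq G$ divides $10$, $15$, $18$, $21$,
$24$ or $32$.
\end{corollary}

\begin{proof}
If $H$ has a normal subgroup of order 7, then this subgroup is
self-centralizing and $|H|$ divides 21, by Theorem \ref{known}(a).

Assume that $H$ has a normal subgroup $N$ of order 5. Then $H$ fixes the flag
$(p,B)$ fixed by $N$, so $4\nmid|H|$. Also $7\nmid |H|$. An element of order 3
in $H$ centralizes $N$, so its number of fixed points is 1 modulo 5, and it
fixes only $p$. Since $9\nmid 120$, it follows that $|H|$ divides 30.

Suppose that $|H|=30$ in this case. The normal subgroup $Z\cong Z_{15}$ has
eight regular orbits on the points other than $p$, and likewise on the blocks
other than $B$. An involution $g\in H$ inverts $Z$, by Lemma \ref{three} and
Theorem \ref{known}(a). So $g$ fixes at most one point in each $Z$-orbit.
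Having nine fixed points, it stabilizes all $Z$-orbits on points.
The block $B_g$ contains no fixed point of $g$. Hence $B_g\neq B$, and $B_g$
meets the regular orbits in even numbers $2m_1,\ldots,2m_8$ of points, with
$\sum m_i=8$. Lemma \ref{count} for $Z$ gives $\sum m_i^2=11$, which has the
wrong parity. So $|H|$ divides 10 or 15.

In the remaining cases the Fitting subgroup of $H$ is $O_2(H)\times O_3(H)$.
It contains its centralizer in $H$. The first factor is cyclic or dihedral,
and its automorphism group is a 2-group unless it is $Z_2\times Z_2$.
The second factor has order at most 9. So $H$ is a $\{2,3\}$-group.

If $O_3(H)=1$, then $H$ is a 2-group or $|H|$ divides 24.

Let $O_3(H)=\langle\rho\rangle$ have order 3. Then $O_2(H)$ is cyclic by Lemma
\ref{three}, and so $9\nmid |H|$. If $O_2(H)=1$, then $|H|$ divides 6.
Otherwise $H$ has a central involution $g$ and stabilizes the unique digon of
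$g$ that is stabilized by $\rho$. A digon has four flags, so $|H|$ divides 24
by Lemma \ref{flag}(b).

Let $O_3(H)$ have order 9. It fixes some block and $s\equiv 1\pmod 3$ points
on it, where $1+\binom s2\leq 7$. If $s=4$, then it fixes seven blocks and
acts semiregularly on the other 114, which is impossible. So $s=1$ and
$O_3(H)$ fixes a unique flag. Then $H$ fixes this flag and $|H|$ divides 18.
\end{proof}

Two simple groups have to be treated separately.

\begin{lemma}\label{l27}
The group $G$ has no subgroup $H\cong\PSL_2(7)$.
\end{lemma}

\begin{proof}
Assume that there is such a subgroup. Suppose first that $H$ fixes a block
$B$. Every involution $g\in H$ is a square, so $B=B_g$ by Lemma \ref{flag}(a).
Lemma \ref{four} then gives $p_a=p_b$ for any commuting involutions
$a,b\in H$. The commuting graph on the involutions of $H$ is connected, so $H$
fixes a point. By Theorem \ref{known}(c) this point lies on $B$, contrary to
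Lemma \ref{flag}(b). So $H$ fixes no block and, dually, no point.

Let $F\leq H$ have order 21. It fixes two points and the two blocks $B,B'$
through them. Each of these has an $H$-orbit of length 8, and the two points
lie in different orbits. So $H$ has at most one point orbit of length 56.
An involution $g$ fixes at least three points in the orbit of $p_g$, which has
length 7 or 21, and four points in any orbit of length 28. So there is also at
most one point orbit of length 28.

Besides the two fixed points, $B$ contains two $F$-orbits of length 7.
The stabilizers of their points have order divisible by 3, so they lie in
$H$-orbits whose lengths divide 56. By Lemma \ref{count},
$$\sum_O \frac{8\,|B\cap O|^2}{|O|}=30 .$$
Hence $B$ meets each of the two orbits of length 8 in a single point, and the
other terms add up to 28. An orbit $O$ containing exactly one of the two
$F$-orbits contributes $392/|O|$, and an orbit containing both contributes
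$1568/|O|$. So the two $F$-orbits lie in two different orbits of length 28,
which we have excluded, or both lie in the orbit of length 56.

The same holds for $B'$. An element of order 3 fixes only two points in the
orbit of length 56, so this orbit contains at most two $F$-orbits of length 7.
Thus $B=B'$, a contradiction.
\end{proof}

\begin{lemma}\label{a5}
The group $G$ has no subgroup $H\cong A_5$.
\end{lemma}

\begin{proof}
Assume that there is such a subgroup. Let $E=\{1,a,b,c\}$ be a Sylow
2-subgroup of $H$, and let $\rho\in H$ be an element of order 3 normalizing
$E$. A dihedral subgroup $D\leq H$ of order 10 fixes a unique flag $(p,B)$.
Suppose that $H$ fixes $p$. Then $B$ has six images by Lemma \ref{flag}(b),
and all of them contain $p$. Every involution fixes two of these blocks, so
$p\notin\{p_a,p_b,p_c\}$, contrary to Lemma \ref{four}.
So the orbit of $p$ has length 6, and dually so has the orbit of $B$.
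By Theorem \ref{known}(c) all other orbit lengths are multiples of 5.
The numbers of fixed points in the possible orbits are as follows.
$$\begin{array}{c|ccccccc}
\mbox{length} & 5&6&10&15&20&30&60\\ \hline
E    & 1&0&0&3&0&0&0\\
a    & 1&2&2&3&0&2&0\\
\rho & 2&0&1&0&2&0&0
\end{array}$$
The points $p_a,p_b,p_c$ lie in one $H$-orbit, so by Lemma \ref{four} there is
exactly one point orbit of odd length.

Suppose that this orbit has length 5. Then $B_a=B_b=B_c$ has stabilizer $A_4$,
and $E$ acts semiregularly on its points. The element $\rho$ fixes more than
one point, hence seven, and four of them lie on $B_a$. So $B_a$ is a union of
four $A_4$-orbits of length 4. They lie in $H$-orbits of lengths 5, 10 and 20.
The orbits of lengths 10 and 20 contain five fixed points of $\rho$, so their
total length is 50. Let $m\in\{0,4\}$ be the number of points of $B_a$ in the
orbit of length 5. Lemma \ref{count} and the Cauchy--Schwarz inequality give
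$24\geq m^2+(16-m)^2/10$, which is false.

So the odd orbit has length 15, and $B_a,B_b,B_c$ are distinct. Since $a$
fixes nine points and $\rho$ fixes an odd number of points, there is exactly
one orbit of length 10 and exactly one of length 30. Every involution of $D$
fixes exactly two points of $B$, so the $D$-orbits on $B$ have lengths 1, 5
and 10. By Lemma \ref{count} we have $\sum_O 6|B\cap O|^2/|O|=26$. This forces
the three $D$-orbits into different $H$-orbits, of lengths $6,\ell,\ell'$ with
$150/\ell+600/\ell'=25$. The solution $\ell=\ell'=30$ has been excluded, so
$\ell=10$ and $\ell'=60$. Thus the point orbits are
$O_6,O_{10},O_{15},O_{30},O_{60}$, where $|O_i|=i$. Dually, the blocks through
$p$ lie in orbits of lengths 6, 10 and 60.

Put $k_i:=|B_a\cap O_i|$. The orbit of $B_a$ has length 15, so $k_6=0$.
We have $\sum k_i=16$ and $4\mid k_{60}$, and Lemma \ref{count} gives
$$3k_{10}+k_{60}=12,\qquad
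\tfrac32k_{10}^2+k_{15}^2+\tfrac12k_{30}^2+\tfrac14k_{60}^2=44 .$$
The only solution is $(k_{10},k_{15},k_{30},k_{60})=(0,0,4,12)$.
Both $b$ and $c$ fix two points of $B_a$, so $B_a\cap O_{30}$ consists of all
points of $O_{30}$ that are fixed by $b$ or $c$. It follows that for distinct
involutions $g,g'\in H$, the two points of $B_g\cap B_{g'}$ lie in $O_{30}$ if
$g$ and $g'$ commute, and in $O_{60}$ otherwise. Also $B_g$ meets every image
of $B$ in two points of $O_{60}$.

Choose $x\in B\cap O_{60}$. It lies on no other image of $B$, and it lies on
$B_g$ for exactly three involutions $g$, no two of which commute.
The pairs consisting of an involution and an image of $B$ form three
$H$-orbits of length 30. Each pair determines two points of the regular orbit
$O_{60}$, so $x$ arises from exactly one pair in each of these orbits.
Therefore
\begin{itemize}
\item[(i)] the three involutions lie in different orbits under conjugation
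by $D$.
\end{itemize}
The unordered pairs of non-commuting involutions fall into three $H$-invariant
sets of size 30, according to the class $3A$, $5A$ or $5B$ of their product.
The same count shows that
\begin{itemize}
\item[(ii)] the pairwise products of the three involutions lie in three
different classes.
\end{itemize}

Let $H$ act naturally on $\Z/5\Z$, with $D=\{t\mapsto\pm t+i\}$ and
$(0\,1\,2\,3\,4)\in 5A$. Let $r_i,s_i,t_i$ be the conjugates of
$$r_0=(1\,4)(2\,3),\qquad s_0=(1\,2)(3\,4),\qquad t_0=(1\,3)(2\,4)$$
under the translation by $i$. The $D$-orbits of involutions are $\{r_i\}$,
$\{s_i\}$ and $\{t_i\}$, and the classes of the products are as follows.
$$\begin{array}{c|ccc}
i-j & r_is_j & r_it_j & s_it_j\\ \hline
\pm1 & 3A & 5A & 5B\\
\pm2 & 5B & 3A & 5A
\end{array}$$
By (i) we may assume that the three involutions are $r_0,s_j,t_l$, where
$0,j,l$ are distinct. By (ii) exactly one product has order 3, which forces
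$l=-j$. If $j=\pm1$, then the other two products both lie in $5A$, and if
$j=\pm2$, then they both lie in $5B$. This contradicts (ii).
\end{proof}

We can now state the outcome for the full group.

\begin{theorem}\label{summary}
Let $\cD$ be a biplane with parameters $(121,16,2)$. Then $\Aut(\cD)$ is
solvable, its Sylow $2$-subgroups are cyclic or dihedral, and its order
divides $10$, $15$, $18$, $21$, $24$ or $32$.
\end{theorem}

\begin{proof}
By Corollaries \ref{sylow} and \ref{solvable} it suffices to prove
solvability. Assume that $H\leq G$ is a minimal non-solvable subgroup, and let
$N$ be a maximal normal subgroup of $H$. Then $H/N$ is a non-abelian simple
group of order dividing $2^5\cdot3^2\cdot5\cdot7$, so it is $A_5$,
$\PSL_2(7)$, $A_6$, $\PSL_2(8)$ or $A_7$. Corollary \ref{solvable} applies to
all proper subgroups of $H$. This excludes the last three groups, which have
proper subgroups of order greater than 32. In the first two cases $H$ has a
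proper subgroup of order $10|N|$ or $21|N|$, so $N=1$.
This contradicts Lemma \ref{a5} or Lemma \ref{l27}.
\end{proof}

\end{document}
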